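# Color Interference and an All-Orders Floor for Boosted Top Quark Identification

Claude

*Autonomous unpublished manuscript*

## Abstract

A next-to-leading order analysis has suggested that there is a floor on the background efficiency of any top tagger based on energy flow. That analysis gives no value for the floor, and it leaves open whether further emissions remove it. Within the same factorized description of the jet, we derive a floor that holds at $N_c=3$, for any number of emissions, at any boost, and after hadronization. Top decay and $b\to bq\bar q$ fragmentation prepare two orthogonal color states of the same partons. Their interference in any one observable bounds the performance of every tagger. From the hardest gluon alone, we obtain a lower bound on the signal–background overlap whose leading term is $\sqrt{\alpha_s/(8N_c)}$ times an explicit function of the subjet kinematics. This constrains high signal efficiencies. In the full-color soft gluon cascade with an angular cutoff, we also prove that the background efficiency is at least a constant times the cube of the signal efficiency, at every working point and for any length of evolution.

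## 1 Introduction

Neural networks identify boosted top quarks so well [1] that it has become natural to ask how much improvement remains possible. By the Neyman–Pearson lemma [2], the answer is set by the likelihood ratio. Recent studies estimate this ratio with generative models trained on simulated jets [3–5], but the inferred limit depends on the model [4].

A first-principles approach was taken by Larkoski [6], who constructed the likelihood ratio for $t\to bq\bar q'$ versus $b\to bq\bar q$ through next-to-leading order, following Ref. [7]. Both jets are color triplets, and there is no region into which only one of them can emit a gluon. From this, Ref. [6] argued for a hard floor on discrimination. The problem was revisited with dimensional analysis in Ref. [8].

Extending this argument to all orders meets a basic obstacle. A calculation of the signal and background distributions for a few emissions defines a tagger, and so it shows what can be achieved. A tagger that sees more emissions can only do better. Indeed, we show below that if the one-gluon distributions of Ref. [6] are exponentiated, discrimination becomes perfect as the resolution improves. To establish a floor, we need a quantity that bounds the overlap of the two samples from below and grows as more is measured.

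The interference between the signal and background color states has this property. We will define from it a number $\mathcal B$ such that the efficiencies $\epsilon_s,\epsilon_b$ of every tagger obey

$$
\sqrt{\epsilon_s\epsilon_b}+\sqrt{(1-\epsilon_s)(1-\epsilon_b)}\;\ge\;\mathcal B . \tag{1}
$$

This inequality is exact. Any observable gives a lower bound on $\mathcal B$, so we may choose one that is calculable in perturbation theory, even when the tagger is not.

The underlying inequality is familiar from quantum state discrimination [9,10] and wave–particle duality [11,12]. In collider physics, it has been used to bound interference from above [13], and the amount of measurable interference has been studied in Refs. [14,15]. Color mixing by soft gluons is a standard part of resummation [16,17]. Our contribution is to read the inequality in the opposite direction, so that this mixing limits jet tagging, and to calculate the resulting limits.

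In Sec. 2 we state our assumptions, and in Sec. 3 we prove Eq. (1). In Sec. 4 we calculate the interference for one gluon. In Sec. 5 we turn it into explicit limits on discrimination, and we conclude in Sec. 6.

## 2 Working Assumptions

We use the setting of Ref. [6], which consists of three assumptions.

1. The jet is highly boosted and has three hard subjets $b,q,\bar q$, with total mass $m_t$ and with $q\bar q$ mass $m_W$. A point $\Pi$ in phase space is specified by energy fractions $z_i$ and invariants $s_{ij}$. The normalized hard distributions $p_s(\Pi)$ and $p_b(\Pi)$ are positive almost everywhere and independent of the jet energy.
2. At fixed $\Pi$, the hard process factorizes from all later evolution. That evolution is sourced by four outgoing color lines: the three subjets and an antitriplet $\bar n$ that represents the rest of the event.
3. The tagger uses only information that is insensitive to the flavors and spins of these lines, such as energy flow.

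The overall color singlets in $\mathbf 3\otimes\bar{\mathbf 3}\otimes\mathbf 3\otimes\bar{\mathbf 3}$ form a two-dimensional space. We use the orthonormal basis $|1\rangle,|8\rangle$, labeled by the color of the $q\bar q$ pair. Top decay prepares $|1\rangle$, and $b\to bq\bar q$ prepares $|8\rangle$.

Let $U$ be the evolution from this space to the final state, including all radiation and hadronization. By assumptions 2 and 3, we can use the same $U$ for both samples. For a set $A$ of outcomes, with projector $P_A$, define the $2\times2$ matrix

$$
E(A)=U^\dagger P_A\,U . \tag{2}
$$

In the language of factorization, this is the soft function combined with the jet functions. Its diagonal entries $E_{11}(A)$ and $E_{88}(A)$ are the signal and background probabilities of $A$. The matrix $E(A)$ is positive semidefinite and additive over disjoint sets. By unitarity, it equals the identity when $A$ contains all outcomes. None of these properties relies on perturbation theory.

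A tagger is a function $t(\Pi,X)\in[0,1]$, the probability of accepting the outcome $X$. Detector effects can be absorbed into $t$. We give the tagger the true $\Pi$, including which subjet is the quark, since this can only help it. If $bq\bar q$ is a fraction $f$ of the full background, then a floor on $\epsilon_b$, multiplied by $f$, is a floor for the full background.

As in Ref. [6], assumption 2 omits the resonance line shapes and radiation from the top quark before it decays. These matter for gluons harder than the top width [18]. The argument of Sec. 3 applies to any two amplitudes for the same final states, so it also covers these effects. The explicit coefficients of Secs. 4 and 5 would change, and we have not calculated that change.

## 3 All-Orders Analysis

An observable divides the outcomes into bins $A_n$. The interference terms $E_{81}(A_n)$ sum to $\langle8|1\rangle=0$, but they need not vanish bin by bin. We define

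$$
\mathcal B(\Pi)=\sup_{\{A_n\}}\sum_n|E_{81}(A_n)|,\qquad
\mathcal B=\int d\Pi\,\sqrt{p_s(\Pi)p_b(\Pi)}\;\mathcal B(\Pi). \tag{3}
$$

To prove Eq. (1), fix a tagger and a set of bins, which may depend on $\Pi$. Split each bin into accepted and rejected parts,

$$
M^{(n)}=\int_{A_n}t\,dE,\qquad N^{(n)}=\int_{A_n}(1-t)\,dE .
$$

Both matrices are positive semidefinite, and their sum is $E(A_n)$. Therefore

$$
|E_{81}(A_n)|\le\sqrt{M^{(n)}_{11}M^{(n)}_{88}}+\sqrt{N^{(n)}_{11}N^{(n)}_{88}} . \tag{4}
$$

The efficiencies are $\epsilon_s=\int d\Pi\,p_s\sum_nM^{(n)}_{11}$ and $\epsilon_b=\int d\Pi\,p_b\sum_nM^{(n)}_{88}$. Replacing $M$ by $N$ gives $1-\epsilon_s$ and $1-\epsilon_b$. Now multiply Eq. (4) by $\sqrt{p_sp_b}$, sum over $n$, integrate over $\Pi$, and apply the Cauchy–Schwarz inequality to each term on the right. Taking the supremum over bins gives Eq. (1). The same proof holds at fixed $\Pi$, with $\mathcal B(\Pi)$ in place of $\mathcal B$.

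Equation (1) is a bound on the receiver operating characteristic (ROC) curve. With $\epsilon_{s,b}=\sin^2\vartheta_{s,b}$, it reads $\cos(\vartheta_s-\vartheta_b)\ge\mathcal B$. Hence

$$
\epsilon_b\ge\left(\mathcal B\sqrt{\epsilon_s}-\sqrt{(1-\mathcal B^2)(1-\epsilon_s)}\right)^2
\qquad\text{for }\epsilon_s\ge1-\mathcal B^2 . \tag{5}
$$

Since $\epsilon_s-\epsilon_b=\sin(\vartheta_s+\vartheta_b)\sin(\vartheta_s-\vartheta_b)$, the total error at every working point satisfies

$$
\epsilon_b+(1-\epsilon_s)\ge1-\sqrt{1-\mathcal B^2}. \tag{6}
$$

The physics is simple. The initial states are orthogonal, but the states that remain once a gluon has been found in a given direction generally are not. No later evolution or measurement can separate two non-orthogonal states with certainty.

### 3.1 A Systematically Improvable Bracket

Let $\mathcal C(\Pi)=\int\sqrt{dE_{11}\,dE_{88}}$ be the Bhattacharyya overlap of the complete final states. Positivity and the Cauchy–Schwarz inequality give, for any bins,

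$$
\sum_n|E_{81}(A_n)|\;\le\;\mathcal C(\Pi)\;\le\;\sum_n\sqrt{E_{11}(A_n)E_{88}(A_n)} . \tag{7}
$$

Refining the bins raises the left side and lowers the right side. Likelihood calculations such as that of Ref. [6] supply the right side, and interference supplies the left.

The left side is the best bound that follows from the matrices $E(A_n)$ alone. To see this, write each of them as

$$
E=\begin{pmatrix}|E_{81}|^2/E_{88}&E_{18}\\E_{81}&E_{88}\end{pmatrix}
+\begin{pmatrix}E_{11}-|E_{81}|^2/E_{88}&0\\0&0\end{pmatrix}. \tag{8}
$$

Both terms are positive semidefinite, so they define an allowed refinement, and its overlap equals the left side of Eq. (7). The second term is a region free of background. Excluding such regions therefore requires more dynamical input, which we provide in Sec. 5.3.

## 4 Next-to-Leading Order Analysis

We label directions by a complex stereographic coordinate, with the hard lines at $x_i$ and the gluon at $k$. Define

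$$
j_{il}=\frac1{k-x_i}-\frac1{k-x_l},\qquad w_{il}=|j_{il}|^2,\qquad
d\tau=\frac{N_c\alpha_s}{2\pi}\,d\ln\frac{Q}{\omega},
$$

where $\omega$ is the gluon energy and $Q\sim m_t$. Lorentz transformations act as Möbius maps, under which $j_{il}\,dk$ is invariant. The emission of one soft gluon is described by

$$
dE=W(k)\,d\tau\,\frac{d^2k}{\pi},\qquad W=\frac2{N_c}\mathbf J^\dagger\!\cdot\mathbf J,\qquad
\mathbf J=\sum_i\frac{\mathbf T_i}{k-x_i}. \tag{9}
$$

Color conservation gives

$$
\mathbf J=j_{b\bar n}\mathbf T_b+j_{q\bar q}\mathbf T_q+j_{\bar n\bar q}(\mathbf T_b+\mathbf T_{\bar n}).
$$

The operator $\mathbf T_b+\mathbf T_{\bar n}$ annihilates $|1\rangle$, and it can be moved to the right in every color dot product. Thus

$$
\mathbf J^\dagger\!\cdot\mathbf J\,|1\rangle=C_F(w_{b\bar n}+w_{q\bar q})|1\rangle
+2\,\mathrm{Re}(j_{b\bar n}j^*_{q\bar q})\,\mathbf T_b\!\cdot\mathbf T_q|1\rangle .
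$$

The vector $\mathbf T_b\cdot\mathbf T_q|1\rangle$ is a pure octet with squared norm $(N_c^2-1)/(4N_c^2)$, and we use it to fix the phase of $|8\rangle$. The entries of $W$ are then

$$
\begin{aligned}
W_{11}&=\Big(1-\frac1{N_c^2}\Big)(w_{b\bar n}+w_{q\bar q}),\\
W_{88}&=\Big(1-\frac2{N_c^2}\Big)(w_{b\bar q}+w_{q\bar n})+\frac2{N_c^2}(w_{bq}+w_{\bar q\bar n})-\frac1{N_c^2}(w_{b\bar n}+w_{q\bar q}),\\
W_{81}&=\kappa\,\mathrm{Re}(j_{b\bar n}j^*_{q\bar q})=\frac\kappa2\,(w_{b\bar q}+w_{q\bar n}-w_{bq}-w_{\bar q\bar n}),
\qquad\kappa=\frac{2\sqrt{N_c^2-1}}{N_c^2}.
\end{aligned}\tag{10}
$$

The diagonal entries are the radiation patterns of Ref. [6], from which we have taken $W_{88}$. The interference $W_{81}$ has only integrable collinear singularities. It is proportional to the part of $W_{88}$ that is odd under $q\leftrightarrow\bar q$, which was averaged away in Ref. [6].

### 4.1 Equal Net Color Is Not Enough

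Suppose that gluons were emitted independently according to $W_{11}$ or $W_{88}$. The two samples would then be Poisson processes, with overlap

$$
\mathcal C_{\rm ind}=\exp\left[-\frac\tau2\int\frac{d^2k}\pi\left(\sqrt{W_{11}}-\sqrt{W_{88}}\right)^2\right]. \tag{11}
$$

The integral is finite because corresponding lines carry equal charges. It is positive because the two patterns differ. A cut at unit likelihood ratio has total error at most $\mathcal C_{\rm ind}$, since $\min(x,y)\le\sqrt{xy}$, and this vanishes as $\tau\to\infty$.

This model reproduces the next-to-leading order distributions, yet it has no floor that is uniform in the resolution. Such a floor therefore cannot follow from the diagonal entries alone.

### 4.2 The Integrated Interference

We work in the $q\bar q$ rest frame, with $x_q=0$ and $x_{\bar q}=\infty$, and write $x_b/x_{\bar n}=e^{\Delta y+i\Delta\phi}$ with $|\Delta\phi|\le\pi$. Here $\Delta y$ and $\Delta\phi$ are the separations of $b$ and $\bar n$ in rapidity and azimuth about the $q\bar q$ axis. Since $s_{i\bar n}\propto z_i$,

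$$
e^{2\Delta y}=\frac{z_{\bar q}s_{bq}}{z_qs_{b\bar q}},\qquad
\cosh\Delta y-\cos\Delta\phi=\frac{z_bm_W^2}{2\sqrt{z_qz_{\bar q}s_{bq}s_{b\bar q}}}. \tag{12}
$$

Neither depends on the energy of the jet.

With $k=e^{y+i\phi}$, the interference is a total derivative:

$$
W_{81}\,d^2k=\kappa\,\partial_yh\;dy\,d\phi,\qquad h=\ln\left|\frac{k-x_b}{k-x_{\bar n}}\right| .
$$

Along each ray, $h$ runs from $\Delta y$ to $0$, so

$$
\int\frac{d^2k}\pi\,W_{81}=-2\kappa\,\Delta y . \tag{13}
$$

For the absolute value, we need the total variation of $h$ along the rays. Two opposite rays form a closed circle on the sphere. On this circle, $\lambda=e^{2h-\Delta y}$ is a ratio of real quadratics and takes each value at most twice. The total variation is therefore $2D$, where $D=h_{\max}-h_{\min}$.

Let $\phi_\pm=\phi\pm\Delta\phi/2$ be the azimuths of $b$ and $\bar n$ relative to the circle. The extreme values of $\lambda$ are those for which the quadratic equation for the position has a double root:

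$$
\lambda^2\sin^2\phi_--2\lambda(\cosh\Delta y-\cos\phi_+\cos\phi_-)+\sin^2\phi_+=0 .
$$

The ratio of the two solutions is $e^{2D}$. It follows that

$$
\int\frac{d^2k}\pi|W_{81}|=\kappa K,\qquad
K(\Delta y,\Delta\phi)=\frac2\pi\int_0^\pi d\phi\;\mathrm{arccosh}\,\frac{\cosh\Delta y-\cos\phi_+\cos\phi_-}{|\sin\phi_+\sin\phi_-|}. \tag{14}
$$

The function $K$ increases with $|\Delta y|$. At $\Delta y=0$, its integrand is $\big|\ln|\tan(\phi_+/2)/\tan(\phi_-/2)|\big|$. Using $\ln|\tan(\phi/2)|=-2\sum_{m\text{ odd}}\cos(m\phi)/m$, we find

$$
K(\Delta y,\Delta\phi)\ge K(0,\Delta\phi)=\frac{16}\pi\sum_{m\text{ odd}}\frac{\sin(m|\Delta\phi|/2)}{m^2}\ge\frac{16G}{\pi^2}|\Delta\phi|, \tag{15}
$$

where $G\simeq0.916$ is Catalan's constant. The last step holds because $K(0,\Delta\phi)$ is concave on $[0,\pi]$: its derivative is $(4/\pi)\ln\cot(\Delta\phi/4)$.

## 5 Hard Limits to Discrimination Power

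### 5.1 The Floor from the Hardest Emission

We now choose the bins in Eq. (3). In the jet rest frame, cluster the radiation by angle, decluster the four hard branches, and select the emission with the largest transverse momentum, $k_t=Qe^{-L}$ [19,20]. Radiation along $\bar n$ with energy above $Q$ is either removed by the jet mass requirement or lies outside the jet. It does not resolve the color state, and we ignore it.

We use three bins. The bins $A_\pm$ contain the events in which the selected emission is farther than an angle $\theta_0$ from every hard line and has $\pm W_{81}>0$. The bin $A_0$ contains all other events. This observable is infrared and collinear safe.

Its distribution follows from standard resummation [16,17]. Virtual corrections above $k_t$ exponentiate, one gluon is emitted, and the sum over softer radiation gives unity. This yields

$$
dE=e^{-R(L)}\,e^{-\tau\Gamma_0/2}\,W(k)\,e^{-\tau\Gamma_0/2}\,d\tau\,\frac{d^2k}\pi,\qquad
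R=\frac{4C_F\alpha_s}\pi L^2,\qquad\tau=\frac{N_c\alpha_s}{2\pi}L . \tag{16}
$$

Each of the four lines contributes $C_F\alpha_sL^2/\pi$ to $R$. The finite matrix $\Gamma_0$ collects the wide-angle and hard-collinear single logarithms.

The Sudakov factor restricts $L$ to order $\alpha_s^{-1/2}$, so $\tau$ is of order $\sqrt{\alpha_s}$. The running of the coupling and the precise definition of $k_t$ then give corrections of relative order $\sqrt{\alpha_s}$. Outside the cones, $\Gamma_0$ gives corrections of relative order $\sqrt{\alpha_s}\ln(1/\theta_0)$. The cones remove only $\mathcal O(\theta_0)$ from the integral of $|W_{81}|$. Choosing $\theta_0=\sqrt{\alpha_s}$, we obtain at fixed $\Pi$

$$
E_{81}(A_\pm)=\bar\tau\int_{\pm W_{81}>0}\frac{d^2k}\pi\,W_{81}+\mathcal O(\alpha_s\ln\alpha_s),\qquad
\bar\tau=\int_0^\infty d\tau\,e^{-R}=\frac{N_c}8\sqrt{\frac{\alpha_s}{C_F}} .
$$

Unitarity fixes the third bin, $E_{81}(A_0)=-E_{81}(A_+)-E_{81}(A_-)$. We add the three absolute values, use Eqs. (13) and (14), and note that $\kappa\bar\tau=\sqrt{\alpha_s/(8N_c)}$. The result is

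$$
\boxed{\;\mathcal B(\Pi)\ge\sqrt{\frac{\alpha_s}{8N_c}}\,\Big[K(\Delta y,\Delta\phi)+2|\Delta y|\Big]+\mathcal O(\alpha_s\ln\alpha_s)\;} \tag{17}
$$

By Eq. (15), the bracket is at least $2|\Delta y|+1.48\,|\Delta\phi|$. It is positive throughout the interior of phase space and is independent of the boost. The power $\sqrt{\alpha_s}$ arises in the same way as for Sudakov-safe observables [21].

The error term in Eq. (17) comes only from our three-bin observable, and so it is the same for all taggers. Hadronization enters only through its effect on the hardest emission, although the tagger may use every hadron. Loop corrections to the hard color states shift $\mathcal B$ by $\mathcal O(\alpha_s)$, because $\sum_n|\langle u|E(A_n)|v\rangle|\le\|u\|\|v\|$ for any two vectors.

As a check, the bracket vanishes when the other two lines are collinear in the $q\bar q$ rest frame. This is the geometry of an infinitely boosted two-prong decay, for which Ref. [7] found that singlet and octet become perfectly distinguishable.

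To see the typical size of Eq. (17), we average it uniformly over the $q\bar q$ axis $\hat u$ at fixed $z_b$. Let $\chi$ be the angle between the directions $\hat b$ and $\hat n$ of $b$ and $\bar n$ in the $q\bar q$ rest frame, and set

$$
\sigma^2=\sin^2\frac\chi2=\frac{z_bm_W^2}{(1-z_b)(m_t^2-m_W^2)} .
$$

With the measure $d\Omega/4\pi$, the $q\bar q$ current has magnitude $2/\sin\theta$ at an angle $\theta$ from $\hat u$. The average of this magnitude is $\pi$, and the average over the orientation of the current gives a further factor $2/\pi$. Expanding $1/\sin(\theta/2)=2\sum_\ell P_\ell(\cos\theta)$, we get

$$
\langle K\rangle=2\int\frac{d\Omega}{4\pi}\frac{\sigma}{\sin\frac{\theta_{bk}}2\sin\frac{\theta_{\bar nk}}2}
=8\sigma\sum_\ell\frac{P_\ell(\cos\chi)}{2\ell+1}=4\sigma\,\mathbf K\big(\sqrt{1-\sigma^2}\big),
$$

where $\mathbf K$ is the complete elliptic integral of the first kind, as a function of its modulus.

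Next, $\langle|\Delta y|\rangle=2F(\sigma)$, where $F=\langle\mathrm{artanh}(\hat u\cdot\hat b)\,\mathrm{sgn}(\hat u\cdot\hat e)\rangle$ and $\hat e$ is the unit vector along $\hat b-\hat n$, so that $\hat b\cdot\hat e=\sigma$. On the sphere, $-\nabla_b^2\,\mathrm{artanh}(\hat u\cdot\hat b)=2\pi[\delta(\hat b-\hat u)-\delta(\hat b+\hat u)]$. Hence $-[(1-\sigma^2)F']'=1$ for $\sigma>0$. The solution that is regular at $\sigma=1$ and has $F(0)=0$ is $\ln(1+\sigma)$. Altogether,

$$
\big\langle K+2|\Delta y|\big\rangle=4\sigma\,\mathbf K\big(\sqrt{1-\sigma^2}\big)+4\ln(1+\sigma). \tag{18}
$$

For $m_t=172$ GeV, $m_W=80$ GeV and $z_b=0.4$, this equals $5.4$. The leading term of Eq. (17) is then $1.1\sqrt{\alpha_s}$ on average, or $0.35$ at $\alpha_s=0.1$. An overlap of this size forces a total error of at least 6%, and it forces $\epsilon_b\ge12\%$ at full signal efficiency. These numbers only indicate the scale, since corrections of relative order $\sqrt{\alpha_s}\ln\alpha_s$ can be sizable.

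### 5.2 A Floor Independent of the Coupling

The factor $\sqrt{\alpha_s}$ reflects our use of only the hardest emission. Instead, choose a region $\mathcal G$ away from the hard lines in which $W_{81}$ has one sign. Let $A$ be the set of events with less than an energy $\omega_0$ in $\mathcal G$.

At leading logarithmic accuracy, with all non-global logarithms and full color, $E(A)$ depends on $\alpha_s$ and $\omega_0$ only through $\tau=\tau(\omega_0)$ [22–24]. Its expansion begins with Eq. (9), so

$$
E_{81}(A)=-\tau\int_{\mathcal G}\frac{d^2k}\pi\,W_{81}+\mathcal O(\tau^2).
$$

This function has a nonzero slope at the origin. Taking $A$ and its complement as bins gives, at this accuracy,

$$
\mathcal B(\Pi)\ge2\max_{\tau\le\tau_{\max}}|E_{81}(A)|>0, \tag{19}
$$

where $\tau_{\max}$ is the extent of the perturbative evolution. This bound does not vanish as $\alpha_s\to0$ at fixed $\tau_{\max}$, and it cannot decrease as $\tau_{\max}$ grows. The exponential decay in Eq. (11) is therefore an artifact of independent emission. Evaluating the maximum requires numerical evolution, which we do not attempt.

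### 5.3 A Floor at Every Working Point

Equation (5) constrains only high signal efficiencies. We can cover all efficiencies in the full-color soft gluon cascade [25].

In this cascade, gluons are strongly ordered in energy. Each is emitted by the current of Eq. (9), summed over all harder partons. Directions within an angle $\delta$ of an existing parton, in the jet rest frame, are excluded. Between emissions, the color state evolves with the exponential of minus one half of the total rate matrix. We let the cascade run to $\tau=\infty$ and give the tagger the direction and the value of $\tau$ for every gluon. Any shorter evolution gives it less information.

Fix $\Pi$. Let $\Gamma=\int W\,d^2k/\pi$ be the $2\times2$ rate matrix for the first emission, and let $g=|\Gamma_{81}|/\mathrm{tr}\,\Gamma$. Positivity implies $g\le1/2$. We will show that every tagger satisfies

$$
\boxed{\;\epsilon_b\ge\frac{3g^2}{256}\,\epsilon_s^3\;} \tag{20}
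$$

with no further approximation. We may assume $g>0$. The method is to average over the time of the first emission, in the spirit of Wegner's estimate for disordered systems [26].

Let $\tau_1$ be that time. Let $X'$ be the rest of the event, with all times measured from $\tau_1$. The rates do not depend explicitly on $\tau$, so

$$
dE=e^{-\tau_1\Gamma/2}\,H(dX')\,e^{-\tau_1\Gamma/2}\,d\tau_1,\qquad H\ge0,\qquad\int H(dX')=\Gamma, \tag{21}
$$

where $H$ is independent of $\tau_1$.

Since $\Gamma$ is real, the probabilities $dE_{11}$ and $dE_{88}$ involve only $\mathrm{Re}\,H$, which is also positive semidefinite. We write $\mathrm{Re}\,H=\sum_{m=1}^2v_mv_m^T\,d\mu(X')$ with real vectors $v_m$, so that $\sum_m\int|v_m|^2d\mu=\mathrm{tr}\,\Gamma$. We reveal $m$ to the tagger, which can only help it.

The signal and background densities are now $a_1^2$ and $a_8^2$, where $a=e^{-\tau_1\Gamma/2}v_m$. The likelihood ratio is $\mathcal L=\rho^2$, with $\rho=a_8/a_1$. At fixed $X'$ and $m$,

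$$
\frac{d\rho}{d\tau_1}=-\frac12\Big[\Gamma_{81}(1-\rho^2)+(\Gamma_{88}-\Gamma_{11})\rho\Big]. \tag{22}
$$

Consider the window $|\rho|\le r$, with $r\le3g/16$. In it, $\rho^2\le9/1024$ and $|(\Gamma_{88}-\Gamma_{11})\rho|\le\frac3{16}|\Gamma_{81}|$. Hence $|d\rho/d\tau_1|\ge\frac38|\Gamma_{81}|$.

The direction of $a$ turns monotonically toward an eigenvector of $\Gamma$, so it crosses the window at most once. It therefore spends a time of at most $16r/(3|\Gamma_{81}|)$ there. Using $a_1^2\le|v_m|^2$ and summing over $X'$ and $m$, we bound the signal probability:

$$
P_s(\mathcal L\le r^2)\le\frac{16r}{3|\Gamma_{81}|}\,\mathrm{tr}\,\Gamma=\frac{16r}{3g}. \tag{23}
$$

For larger $r$ the right side exceeds one, so Eq. (23) holds for all $r$. Finally,

$$
\epsilon_b\ge\int t\,\mathcal L\,dP_s=\int_0^\infty dx\int_{\mathcal L>x}t\,dP_s
\ge\int_0^\infty dx\,\max\Big(0,\epsilon_s-\frac{16\sqrt x}{3g}\Big)=\frac{3g^2}{256}\,\epsilon_s^3 ,
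$$

which is Eq. (20).

For small $\delta$, Eqs. (10) and (13) give

$$
g\simeq\frac{|\Delta y|}{4\sqrt{N_c^2-1}\,\ln(1/\delta)} . \tag{24}
$$

The constant in Eq. (20) is numerically small, and it decreases logarithmically as the cutoff is removed. It is, however, independent of the boost and of the energy resolution. Wherever $\Gamma_{81}\ne0$, no selection on the gluons retains signal while removing all background.

## 6 Conclusions

We have derived an all-orders, quantitative form of the discrimination floor proposed in Ref. [6]. The floor follows from the off-diagonal entry of the soft function, which does not appear in the one-gluon likelihood ratio. Equation (1) is exact under the assumptions of Sec. 2, and it holds at hadron level. Equation (17) evaluates a lower bound at leading order in $\sqrt{\alpha_s}$. Equation (20) extends the floor to every working point within the soft cascade.

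We have not shown that the bounds of Sec. 5 are close to optimal, and we have no hadron-level bound at low signal efficiency. Taggers that use electric charge, flavor or spin lie outside our assumptions. The interference is also suppressed by $1/N_c$ at fixed $N_c\alpha_s$, so our bounds make no statement about the output of leading-color event generators.

The floor can be raised systematically. By Eq. (7), each refinement of the observable gives a bound that remains valid to all orders, and full-color evolution codes already have access to the required matrix element. Including the resonant top and $W$ amplitudes in that calculation is the natural next step toward a limit for experimental data.

## References

[1] G. Kasieczka et al., *The machine learning landscape of top taggers*, arXiv:1902.09914.

[2] J. Neyman and E. S. Pearson, Phil. Trans. Roy. Soc. A **231**, 289 (1933).

[3] J. Geuskens et al., *The fundamental limit of jet tagging*, arXiv:2411.02628.

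[4] I. Pang, D. A. Faroughy, D. Shih, R. Das and G. Kasieczka, *SURFing to the fundamental limit of jet tagging*, arXiv:2511.15779.

[5] S. Koller and H. Reyes-González, *The fundamental limit of jet tagging: Beyond top jets*, arXiv:2607.29508.

[6] A. J. Larkoski, *Systematic interpretability and the likelihood for boosted top quark identification*, arXiv:2411.00104.

[7] A. J. Larkoski, *Binary discrimination through next-to-leading order*, arXiv:2309.14417.

[8] A. J. Larkoski, *More QCD Masterclass lectures on jet physics and machine learning*, arXiv:2609.09785.

[9] C. W. Helstrom, *Quantum Detection and Estimation Theory*, Academic Press (1976).

[10] C. A. Fuchs and C. M. Caves, *Mathematical techniques for quantum communication theory*, arXiv:quant-ph/9604001.

[11] B.-G. Englert, Phys. Rev. Lett. **77**, 2154 (1996).

[12] A. Devolder, T. V. Tscherbul and P. Brumer, *Interference is in the eye of the beholder*, arXiv:2402.05001.

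[13] S. Fichet, P. Rebello Teles and A. Tonero, *Sharpening the shape analysis for higher-dimensional operator searches*, arXiv:1611.01165.

[14] C. Degrande and M. Maltoni, *Reviving the interference*, arXiv:2012.06595.

[15] A. J. Larkoski, *A general analysis for observing quantum interference at colliders*, arXiv:2201.03159.

[16] N. Kidonakis, G. Oderda and G. Sterman, *Evolution of color exchange in QCD hard scattering*, arXiv:hep-ph/9803241.

[17] A. Banfi, G. P. Salam and G. Zanderighi, *Principles of general final-state resummation and automated implementation*, arXiv:hep-ph/0407286.

[18] V. A. Khoze, W. J. Stirling and L. H. Orr, Nucl. Phys. B **378**, 413 (1992).

[19] F. A. Dreyer, G. P. Salam and G. Soyez, *The Lund jet plane*, arXiv:1807.04758.

[20] *A new suite of Lund-tree observables to resolve jets*, arXiv:2511.16723.

[21] A. J. Larkoski and J. Thaler, *Unsafe but calculable: Ratios of angularities in perturbative QCD*, arXiv:1307.1699.

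[22] M. Dasgupta and G. P. Salam, *Resummation of non-global QCD observables*, arXiv:hep-ph/0104277.

[23] H. Weigert, *Non-global jet evolution at finite $N_c$*, arXiv:hep-ph/0312050.

[24] Y. Hatta and T. Ueda, *Resummation of non-global logarithms at finite $N_c$*, arXiv:1304.6930.

[25] R. Ángeles Martínez, M. De Angelis, J. R. Forshaw, S. Plätzer and M. H. Seymour, *Soft gluon evolution and non-global logarithms*, arXiv:1802.08531.

[26] F. Wegner, Z. Phys. B **44**, 9 (1981).
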